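\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fl}{\operatorname{fl}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rdim}{\operatorname{rdim}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\proofend}{\hfill$\blacksquare$\bigskip}

\begin{document}
\title{On eigenvalues and singular spectrum of Toeplitz operators on multiply connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A self-adjoint Toeplitz operator on a planar domain with $g\ge1$ holes may have eigenvalues in the gaps of its essential spectrum. For every $g$ and every bounded real symbol, we express their number by an explicit integral, with an error less than $g$. In particular, eigenvalues accumulate at an end of a gap if and only if a Szeg\H{o} integral diverges. We also show that singular continuous spectrum can occur only if the Schottky double carries a pencil of degree at most $g-2$. Hence it never occurs on domains with at most three holes.
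\end{abstract}

\section{Introduction}

A Toeplitz operator on the disc with a nonconstant real symbol has no eigenvalues \cite{HW}, and it is in fact absolutely continuous \cite{Ro}. Abrahamse \cite{Ab} found that multiply connected domains behave differently. Each boundary curve contributes a band to the essential spectrum, and already on an annulus there can be infinitely many eigenvalues between two bands. These operators were studied further by Pincus and Xia \cite{PX}. Clancey \cite{Cl} wrote the resolvent in terms of theta functions of the Schottky double, and Akbari Estahbanati \cite{Ak} extended his formula to all representing measures.

The resolvent formula turns the existence of eigenvalues into a question about zeros of theta functions on real tori. Aryana and Clancey \cite{AC} detected eigenvalues in this way, and results for two holes were announced by Aryana \cite{Ar}. We know of no criterion or count valid for all domains and symbols. Nor do we know of a result excluding singular continuous spectrum for general symbols when there are two or more holes.

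In Section \ref{gaps} we solve the problem of eigenvalues in gaps for any number $g$ of holes. We count them up to an error less than $g$, and we decide when their number is infinite. In Section \ref{bands} we restrict the singular spectrum inside the bands. This excludes singular continuous spectrum for $g\le3$, and for $g=4,5$ when the double has maximal gonality. For the other domains we obtain only a necessary condition, and the existence of singular continuous spectrum remains open. Section \ref{examples} contains examples.

Theta functions are not used. Correcting periods by at most $g$ zeros is a classical device, see \cite{Wi,Ab}, and it underlies related estimates of $n$-widths \cite{FM}. A count with bounded error on a hyperelliptic Jacobian appears in \cite{BKT}, for the finite Hilbert transform. Lemma \ref{zeros} compares the degree of a line bundle on a real curve with the number of zeros that signs force on the ovals; compare \cite[Lemma 1]{Sh}. A real-variable lemma is proved in the Appendix.

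\section{Count of eigenvalues in a gap}\label{gaps}

Let $D\subset\C$ be a bounded domain whose boundary $\Gamma$ consists of disjoint analytic Jordan curves $\Gamma_0,\dots,\Gamma_g$, where $g\ge1$ and $\Gamma_0$ is the outer one. Denote by $ds$ the arc length, by $\partial_n$ the outward normal derivative, and by $h_j$ the harmonic function equal to $1$ on $\Gamma_j$ and to $0$ on the other curves.

A {\it weight} is a function $\varrho\ge0$ on $\Gamma$ with $\varrho,\log\varrho\in L^1(ds)$. Densities of harmonic measures, and of all representing measures of points of $D$, are weights. Let $H^2(\varrho)$ be the space of functions of the Smirnov class in $D$ with boundary values in $L^2(\varrho\,ds)$. For $\psi\in L^\infty(\Gamma)$, the Toeplitz operator $T_\psi$ on this space is defined by
$$\langle T_\psi f_1,f_2\rangle=\int_\Gamma\psi f_1\overline{f_2}\,\varrho\,ds\ .$$

Fix a nonconstant real $\varphi\in L^\infty(\Gamma)$. Its {\it bands} are the convex hulls of the essential ranges of the restrictions $\varphi|_{\Gamma_j}$. Its {\it gaps} are the bounded components of the complement of the union of the bands. A gap $(\alpha,\beta)$ splits $\Gamma$ into two nonempty unions of components: $\Gamma_+$, where $\varphi\ge\beta$, and $\Gamma_-$, where $\varphi\le\alpha$. Let $h$ be the harmonic function equal to $1$ on $\Gamma_+$ and to $0$ on $\Gamma_-$. For $\alpha\le\lambda_1<\lambda_2\le\beta$, put
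$$\Phi(\lambda_1,\lambda_2)=\frac1{4\pi}\int_\Gamma\log\left|\frac{\varphi-\lambda_1}{\varphi-\lambda_2}\right|\partial_nh\,ds\ .$$
By Hopf's lemma, $\pm\partial_nh>0$ on $\Gamma_\pm$, so the integrand is positive.

\begin{theorem}\label{t1}
Let $(\alpha,\beta)$ be a gap of $\varphi$, and let $\varrho$ be any weight. The spectrum of $T_\varphi$ in $(\alpha,\beta)$ consists of isolated eigenvalues of finite multiplicity. For $\alpha<\lambda_1<\lambda_2<\beta$, let $N(\lambda_1,\lambda_2)$ be the number of eigenvalues in $(\lambda_1,\lambda_2]$, counted with multiplicity. Then
$$|N(\lambda_1,\lambda_2)-\Phi(\lambda_1,\lambda_2)|<g\ .$$
\end{theorem}

By monotone convergence we obtain the following.

\begin{corollary}\label{c1}
The eigenvalues in $(\alpha,\beta)$ accumulate at an endpoint $\lambda\in\{\alpha,\beta\}$ if and only if
$$\int_\Gamma\log|\varphi-\lambda|\,ds=-\infty\ .$$
If $\Phi(\alpha,\beta)>g$, then the gap contains an eigenvalue for every weight.
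\end{corollary}

Some hypothesis is needed in the last statement, see Example \ref{empty}.

We shall use three standard properties of $H=H^2(1)$, see \cite[Chapter 10]{Du} and \cite[Chapter 4]{Fi}.
\begin{enumerate}
\item[(H1)] The Cauchy integral gives a topological direct sum $H=H_0\oplus\dots\oplus H_g$. Here $H_0$ is the Hardy space of the interior of $\Gamma_0$, and, for $j\ge1$, $H_j$ is the space of Hardy functions in the exterior of $\Gamma_j$ that vanish at $\infty$. The restriction $H_j\to L^2(\Gamma_i)$ is bounded below for $i=j$ and compact for $i\ne j$.
\item[(H2)] A function $k\in L^2(\Gamma)$ satisfies $\int kf\,ds=0$ for all $f\in H$ if and only if $k\,ds=G\,dz$ with $G\in H$.
\item[(H3)] If $f_1,f_2$ belong to the Hardy class $H^1$ and $\overline{f_1}=Af_2$ on $\Gamma$, with $A$ real-analytic and nowhere zero, then $f_1,f_2$ extend holomorphically across $\Gamma$.
\end{enumerate}

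{\bf Proof of Theorem \ref{t1}.}
For a real $u\in L^1(\Gamma)$, define the flux $\fl(u)\in\R^g$ by
$$\fl_j(u)=\frac1{4\pi}\int_\Gamma u\,\partial_nh_j\,ds,\quad j=1,\dots,g\ .$$
By Green's formula, $4\pi\fl_j(u)$ is the period along $\Gamma_j$ of the conjugate of the harmonic extension of $u$. So $\fl(u)=0$ means that this extension equals $2\re q$ with $q$ holomorphic in $D$. The matrix $(\int_{\Gamma_i}\partial_nh_j\,ds)_{i,j\ge1}$ is the Gram matrix of the gradients $\nabla h_j$. Hence $\fl$ identifies real locally constant functions, modulo constants, with $\R^g$.

Choose a locally constant $c$ with $\log\varrho-c=2\re q$. Multiplication by $e^q$ is a unitary map $H^2(\varrho)\to H^2(e^c)$ that intertwines Toeplitz operators. {\it From now on we assume that $\varrho$ is locally constant.} Then $H^2(\varrho)$ is $H$ with an equivalent norm.

Let $\sigma=\pm1$ on $\Gamma_\pm$, and let $H_\pm$ be the sum of the $H_j$ with $\Gamma_j\subset\Gamma_\pm$. For a real $u\in L^\infty(\Gamma)$, put $Q_u(f)=\langle T_{\sigma e^u}f,f\rangle$. We measure the positive part of this form relative to $H_+$. Let ${\mathcal C}$ be the set of closed subspaces $L\subset H$ such that $L\cap H_+$ has finite codimension in both $L$ and $H_+$. Put
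$$\rdim L=\dim\frac{L}{L\cap H_+}-\dim\frac{H_+}{L\cap H_+}\ ,$$
$$n(u)=\max\{\rdim L\ :\ L\in{\mathcal C},\ Q_u\ \text{is uniformly positive on}\ L\}\ .$$
By (H1), $Q_u$ is uniformly positive on a closed subspace of finite codimension in $H_+$, and negative on a subspace of some finite codimension $k$ in $H_-$. If $Q_u$ is positive on $L\in{\mathcal C}$, then the projection $L\to H_+$ along $H_-$ has index $\rdim L$ and kernel of dimension at most $k$. Thus $n(u)$ is a well-defined integer.

\begin{lemma}\label{index}
Let $P_u$ be the spectral projection of $T_{\sigma e^u}$ for $(0,\infty)$, and let $E_u$ be its range. Then $P_u:H_+\to E_u$ is Fredholm of index $-n(u)$.
\end{lemma}

{\bf Proof.} Let $L$ realize the maximum $n(u)$. Since $Q_u(P_uf)\ge Q_u(f)$, the map $P_u$ is bounded below on $L$, and $Q_u$ is uniformly positive on the closed subspace $P_uL$. If $P_uL\ne E_u$, then some nonzero $e\in E_u$ is $Q_u$-orthogonal to $P_uL$, and therefore to $L$. As $Q_u(e)>0$, the form is uniformly positive on $L+\C e$, contrary to maximality. Hence $P_u:L\to E_u$ is an isomorphism. Replacing $L$ by $H_+$ changes the index by $-\rdim L$. \proofend

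Put $u_i=\log|\varphi-\lambda_i|$, so that $\varphi-\lambda_i=\sigma e^{u_i}$. We have $P_{u_2}=P_{u_2}P_{u_1}$. By Lemma \ref{index}, the surjection $P_{u_2}:E_{u_1}\to E_{u_2}$ is Fredholm of index $n(u_1)-n(u_2)$. Its kernel is the spectral subspace of $T_\varphi$ for $(\lambda_1,\lambda_2]$. This proves the discreteness of the spectrum in the gap, and gives
\begin{equation}N(\lambda_1,\lambda_2)=n(u_1)-n(u_2)\ .\label{e1}\end{equation}
Applied to the symbol $\sigma e^u$, it also shows that every $T_{\sigma e^u}$ is Fredholm. Set
$$\epsilon(u)=n(u)-\frac1{4\pi}\int_\Gamma u\,\partial_nh\,ds\ ,\qquad l_a(z)=2\log|z-a|\ .$$

\begin{lemma}\label{steps}
(1) If $v\in L^\infty(\Gamma)$ is real and $\fl(v)=0$, then $\epsilon(u+v)=\epsilon(u)$.

(2) If $a\notin\overline D$, then $\epsilon(u+l_a)=\epsilon(u)$.

(3) If $a\in D$, then $\epsilon(u+l_a)-\epsilon(u)$ equals $h(a)$ or $h(a)-1$.
\end{lemma}

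{\bf Proof.} (1) Write $v=2\re q$. For $0\le s\le1$, the function $e^{sq}$ is an invertible multiplier of $H$, and $Q_{u+sv}(f)=Q_u(e^{sq}f)$. So the norm-continuous path of self-adjoint Fredholm operators $T_{\sigma e^{u+sv}}$ has kernels of constant dimension. It follows that $P_{u+sv}$ is norm-continuous, and $n(u+sv)$ is constant by Lemma \ref{index}. Also $\int v\,\partial_nh\,ds=0$.

(2), (3) Orient $\Gamma_+$ as a part of $\partial D$, and let $W$ be its winding number around $a$. Let $D_+\supset D$ be the domain of the Riemann sphere bounded by $\Gamma_+$. We claim that $(z-a)H_+\in{\mathcal C}$ has relative dimension $-W$.

If $\Gamma_0\subset\Gamma_+$, this space is a hyperplane in $H_+$ for $a\in D_+$ (where $W=1$), and it is $H_+$ otherwise (where $W=0$). If $\Gamma_0\subset\Gamma_-$, it is a hyperplane in $H_+\oplus\C$ for $a\in D_+$ (where $W=0$), and it is $H_+\oplus\C$ otherwise (where $W=-1$). This proves the claim.

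Now $Q_{u+l_a}(f)=Q_u((z-a)f)$. Hence $n(u+l_a)-W$ is the maximum defining $n(u)$, taken only over subspaces of $(z-a)H$. For $a\notin\overline D$ we have $(z-a)H=H$, so $n(u+l_a)=n(u)+W$. For $a\in D$ the space $(z-a)H$ is a hyperplane, so $n(u+l_a)-n(u)$ is $W$ or $W-1$.

The harmonic extension of $l_a$ is $l_a$ itself in the first case. In the second case it is $l_a$ plus twice the Green function with pole $a$. Computing the flux through $\Gamma_+$, we find that $\frac1{4\pi}\int l_a\,\partial_nh\,ds$ equals $W$ and $W-h(a)$, respectively. \proofend

The same computation shows that $-\fl(l_a)$ is the $j$-th basis vector of $\R^g$ when $a$ lies in the $j$-th hole. For $a\in D$ it equals ${\boldsymbol h}(a)=(h_1(a),\dots,h_g(a))$. Choose paths $a_j:[0,1]\to\overline D$ from $\Gamma_0$ to $\Gamma_j$, with interiors in $D$. The map
$$(s_1,\dots,s_g)\mapsto\sum_j{\boldsymbol h}(a_j(s_j))$$
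induces a self-map of $\R^g/\Z^g$ homotopic to the identity, which is therefore onto. Consequently $u_1-u_2$ is the sum of a function of zero flux, an integer combination of functions $l_a$ with $a\notin\overline D$, and at most $g$ functions $l_a$ with $a\in D$. Since $0<h<1$ in $D$, Lemma \ref{steps} gives $|\epsilon(u_1)-\epsilon(u_2)|<g$. By (\ref{e1}), this is the required inequality. \proofend

\section{Singular spectrum inside the bands}\label{bands}

Let $X$ be the Schottky double of $D$. It is a real curve of genus $g$ with ovals $\Gamma_0,\dots,\Gamma_g$. Denote by $\gamma\ge2$ its gonality, that is, the least degree of a nonconstant meromorphic function on $X$.

For a measurable $E\subset\Gamma$, write $\kappa(E)=k$ if, up to a null set, $E$ is a union of some components of $\Gamma$ and of $k$ disjoint proper closed arcs of positive length. If there is no such $k$, put $\kappa(E)=\infty$. Let $\kappa(\lambda)=\kappa(\{\varphi<\lambda\})$.

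\begin{theorem}\label{t2}
Let $\varphi\in L^\infty(\Gamma)$ be real and nonconstant, and let $\varrho$ be any weight.

(1) Every eigenvalue $\lambda$ of $T_\varphi$ satisfies $\kappa(\lambda)\le g-1$.

(2) The singular continuous part of the spectral measure of $T_\varphi$ is carried by the set
$$\{\lambda\in\R\ :\ 1\le\kappa(\lambda)\le g-1-\gamma\}\ .$$
\end{theorem}

\begin{corollary}\label{c2}
Suppose that $g\le3$, or that $g=4$ and $X$ is not hyperelliptic, or that $g=5$ and $X$ is neither hyperelliptic nor trigonal. Then no bounded self-adjoint Toeplitz operator on any $H^2(\varrho)$ has singular continuous spectrum.
\end{corollary}

Eigenvalues inside the bands do occur for every $g\ge2$, see Example \ref{embedded}. Statement (1) follows from the classical argument for the disc (cf.\ \cite{Ab}) and is included for completeness.

\subsection{Proof of statement (1)}

Let $f$ be an eigenfunction. By (H2), $(\varphi-\lambda)\varrho\overline f\,ds=G\,dz$ with $G\in H$, and $G\ne0$ because $\varphi$ is nonconstant. The differential $fG\,dz=(\varphi-\lambda)\varrho|f|^2ds$ is real on $\Gamma$. By (H3) it extends to a nonzero holomorphic differential on $X$. It has $2g-2$ zeros and changes sign $2\kappa(\lambda)$ times on $\Gamma$. \proofend

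\subsection{Reduction to locally constant symbols}

Identify $x\in\C^{g+1}$ with the function equal to $x_j$ on $\Gamma_j$, and put $T(x)=T_{e^x}$. This is an entire operator function. By (H1), each $T(x)$ is a compact perturbation of an invertible operator.

Fix $a\in D$, and let $e_a\in H$ be the reproducing kernel at $a$. Let $V$ be the complex span of $\partial_nh_1,\dots,\partial_nh_g$ and the density of the harmonic measure of $a$. Integration pairs $V$ nondegenerately with the locally constant functions. So for $\ell\in L^\infty(\Gamma)$ there is a unique $x(\ell)\in\C^{g+1}$ with
$$\int_\Gamma(\ell-x(\ell))\,v\,ds=0\quad\text{for all }v\in V\ .$$
The map $\ell\mapsto x(\ell)$ commutes with conjugation. A change of $a$ changes $x(\ell)$ by a constant function.

Let ${\mathcal L}$ be the set of $\ell\in L^\infty(\Gamma)$ such that the essential range of $\im\ell$ lies in $(-\pi,0)$. Then ${\mathcal T}=x({\mathcal L})$ is open, convex, and invariant under real translations. Pick a point $b_j$ in each hole. Let $\Lambda\subset\R^{g+1}$ be the group generated by the real constants and by $x(l_{b_1}),\dots,x(l_{b_g})$. It does not depend on $a$, and $\R^{g+1}/\Lambda$ is compact.

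\begin{lemma}\label{tube}
For $x\in{\mathcal T}$ the operator $T(x)$ is invertible. The function
$$\Delta(x)=-\langle T(x)^{-1}e_a,e_a\rangle^{-1}$$
is holomorphic on ${\mathcal T}$ and has positive imaginary part. A translation of $x$ by an element of $\Lambda$ multiplies $\Delta$ by a positive constant. Finally,
\begin{equation}\langle T_{e^\ell}^{-1}e_a,e_a\rangle=-1/\Delta(x(\ell)),\quad\ell\in{\mathcal L}\ .\label{e2}\end{equation}
\end{lemma}

{\bf Proof.} For $\ell\in{\mathcal L}$ we have $\im e^\ell\le-c<0$. So $T_{e^\ell}$ is invertible, its inverse has norm at most $1/c$, and the left side of (\ref{e2}) has positive imaginary part.

If $\ell$ is smooth, then $\ell-x(\ell)=q_1+\overline{q_2}$, where $q_1,q_2$ are bounded holomorphic functions vanishing at $a$. Writing $M_f$ for multiplication by $f$, we get
$$T_{e^\ell}=M_{e^{q_2}}^*\,T(x(\ell))\,M_{e^{q_1}}\ .$$
Thus $T(x(\ell))$ is invertible, and (\ref{e2}) follows from $M_f^*e_a=\overline{f(a)}e_a$. The points $x(\ell)$ with smooth $\ell\in{\mathcal L}$ form an open, convex, dense subset of ${\mathcal T}$, and hence all of ${\mathcal T}$.

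For a general $\ell\in{\mathcal L}$, use mollification. The corresponding operators converge strongly and have uniformly bounded inverses, so (\ref{e2}) passes to the limit.

Adding a real constant $s$ to $\ell$ multiplies the left side of (\ref{e2}) by $e^{-s}$. Adding $l_{b_j}$ multiplies it by $|a-b_j|^{-2}$. \proofend

For $\im z>0$ put $x[z]=x(\log(\varphi-z))$, with the branch of the logarithm that lies in ${\mathcal L}$. Let $\mu_a$ be the spectral measure of $e_a$ for $T_\varphi$. Then
\begin{equation}m(z):=\int\frac{d\mu_a(t)}{t-z}=-\frac1{\Delta(x[z])}\ .\label{e3}\end{equation}
The next lemma controls the points of $\overline{\mathcal T}$ approached as $z$ tends to the real line.

\begin{lemma}\label{zeros}
Let $E\subset\Gamma$ be measurable, and let $p\in\C^{g+1}$ satisfy $\im p=-\pi x(1_E)$. If $\dim\ker T(p)\ge2$, then $\kappa(E)\le g-1-\gamma$.
\end{lemma}

{\bf Proof.} Let $0\ne F\in\ker T(p)$. By (H2) and (H3),
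\begin{equation}\varrho\,\overline{e^pF}\,ds=G\,dz\ ,\label{e4}\end{equation}
where $F$ and $G$ are holomorphic near $\overline D$. The function $FG\,dz/ds=\varrho\,\overline{e^p}|F|^2$ has constant argument on each $\Gamma_j$, and $dz/ds$ has total winding number $1-g$. Denote by $Z$ the number of zeros with multiplicities. The argument principle gives
\begin{equation}Z_D(F)+Z_D(G)+Z_\Gamma(F)=g-1\ .\label{e5}\end{equation}
We show that $E$ forces $\kappa(E)$ of these zeros, at points independent of $F$.

The real function $\pi1_E+\im p$ has zero flux. So its harmonic extension is the imaginary part of a holomorphic function $q$; put $K=e^q$. Near $\Gamma_j$ choose a conformal coordinate $\zeta$ in which $\Gamma_j$ is the unit circle and $D$ lies inside. Let $R_j$ be a zero-free holomorphic function in the unit disc whose argument is the Poisson integral of $\pi1_E$. Then $\im R_j\ge0$, so $\im R_j$ is the Poisson integral of a measure $\sigma_j\ge0$.

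By reflection, $e^{-i\im p_j}K/R_j$ extends across the circle and is positive on it. Therefore
$$FGK\,dz=A_jR_j\,\frac{d\zeta}{i\zeta}\ ,$$
where $A_j$ is holomorphic near the circle and, on the circle, equals $|F|^2$ times a positive function. By Cauchy's theorem, for $r<1$ close to $1$,
$$\sum_j\int_0^{2\pi}A_j(re^{i\theta})R_j(re^{i\theta})\,d\theta=0\ .$$
As $r\to1$, the first factors converge in $C^\infty$ and the second ones converge as distributions. Taking imaginary parts, we obtain $\sum_j\int A_j\,d\sigma_j=0$. Hence $F$ vanishes on the support of every $\sigma_j$.

In particular, these supports are finite. If $\sigma_j=0$, then $R_j$ is constant and $E\cap\Gamma_j$ is null or of full measure. If $\sigma_j$ has $k\ge1$ atoms, then $R_j$ is rational, real on the circle, and monotone between its $k$ poles. So $E\cap\Gamma_j=\{R_j<0\}$ consists of $k$ arcs. Thus all elements of $\ker T(p)$ vanish at the same $\kappa(E)$ points of $\Gamma$.

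Now take independent $F_1,F_2\in\ker T(p)$, with $G_1,G_2$ as in (\ref{e4}). On $\Gamma$ we have $\overline{F_1/F_2}=G_1/G_2$, so $F_1/F_2$ extends to a nonconstant meromorphic function on $X$. Its poles come from zeros of $F_2$ in $\overline D$ and from mirror images of zeros of $G_2$ in $D$. At least $\kappa(E)$ of them cancel. By (\ref{e5}), its degree is at most $g-1-\kappa(E)$. \proofend

\subsection{Rescaling}

\begin{lemma}\label{rescale}
Let $\lambda\in\R$ be such that $\{\varphi=\lambda\}$ is a null set, and let $z_n=\lambda+iy_n$ with $y_n\downarrow0$. Suppose that $p_n=x[z_n]-\xi_n\to p$ for some $\xi_n\in\Lambda$, and that $\Delta$ extends holomorphically to a neighborhood of $p$. Put
$$\Delta_n(\zeta)=\frac{\Delta(x[\lambda+y_n\zeta])-\re\Delta(x[z_n])}{\im\Delta(x[z_n])},\quad\im\zeta>0\ .$$
If $\im\Delta_n(t+i0)\to0$ in measure on bounded intervals, then $\Delta_n(\zeta)\to\zeta$ locally uniformly.
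\end{lemma}

{\bf Proof.} The function $\Delta_n$ maps the upper half-plane to itself and fixes $i$. It suffices to show that the measure $\beta_n$ in its Herglotz representation tends to zero on bounded intervals. Below, constants do not depend on $n$.

{\it Step 1: an adapted norm.} Put $\varphi_n=(\varphi-\lambda)/y_n$, $w_n=1/|\varphi_n-i|$ and $\alpha_n=\int w_n\,ds$. Then $0<w_n\le1$ and $\alpha_n\to0$. Define
$$\|x\|_n=\inf\{\|\ell/w_n\|_\infty:\ x(\ell)=x\}=\sup\Big\{\Big|\int xv\,ds\Big|:\ v\in V,\ \int|v|w_n\,ds\le1\Big\}\ .$$
The two expressions agree by the Hahn--Banach theorem. Since $w_n=|\sin\arg(\varphi-z_n)|$, we have
\begin{equation}p_n+x\in{\mathcal T}\quad\text{whenever}\quad\|x\|_n<1\ .\label{e6}\end{equation}

For $0\ne v\in V$, the form $v\,ds$ extends to a meromorphic differential on $X$ with at most two simple poles. So the zeros of $v$ have order at most $2g$. By compactness, the length of $\{|v|<\varepsilon\}$ is $O(\varepsilon^{1/(2g)})$, uniformly on the unit sphere of $V$. On that sphere we therefore have $\int|v|w_n\,ds\ge c\,\alpha_n^{2g+1}$. In terms of the Euclidean norm,
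\begin{equation}c\,\alpha_n^{2g+1}\|x\|_n\le|x|\le C\alpha_n\|x\|_n\ .\label{e7}\end{equation}

{\it Step 2: polynomial growth of $\Delta$.} Put $d_n=\im\Delta(p_n)$. By (\ref{e6}) and (\ref{e7}), the distance from $p_n$ to $\partial{\mathcal T}$ is at least $c\,\alpha_n^{2g+1}$. The points $p_n$ are bounded and ${\mathcal T}$ is convex. So $p_n$ is joined to a fixed point of ${\mathcal T}$ by a Harnack chain of $O(\log(1/\alpha_n))$ balls. Hence $d_n\ge c\,\alpha_n^M$ for some integer $M\ge1$.

Let $\Delta$ be holomorphic and bounded in the ball of radius $3\delta$ around $p$. Take $n$ large and $|x|\le\delta$, and expand $s\mapsto\Delta(p_n+sx)$ in a Taylor series. By (\ref{e6}) and Carath\'eodory's inequality, the $j$-th coefficient has modulus at most $2d_n\|x\|_n^j$ for $j\ge1$. By Cauchy's estimates, the terms with $j\ge M$ contribute $O(|x|^M)$ at $s=1$, and this is $O(d_n\|x\|_n^M)$ by (\ref{e7}). Thus
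\begin{equation}|\Delta(p_n+x)-\Delta(p_n)|\le Cd_n(1+\|x\|_n)^M\quad\text{for}\quad|x|\le\delta\ .\label{e8}\end{equation}

{\it Step 3: exponential integrability.} Fix $R>1$; constants may now depend on $R$. For $\zeta=t+i\eta$ with $|t|\le R$ and $0<\eta\le1$,
$$\left|\log\frac{\varphi_n-\zeta}{\varphi_n-i}\right|\le Cw_n\left(1+\log^+\frac1{|\varphi_n-t|}\right).$$
Let $v_0,\dots,v_g$ be an Auerbach basis of $V$ for the norm $\int|v|w_n\,ds$, so that the vectors and the coordinate functionals have norm one. Then $\|x(\ell)\|_n\le\sum_j\int|\ell v_j|\,ds$ for every $\ell$. Using the probability measure $\rho_n=(g+1)^{-1}\sum_j|v_j|w_n\,ds$, we get
$$\big\|x[\lambda+y_n\zeta]-x[z_n]\big\|_n\le L_n(t):=C_1\left(1+\int_\Gamma\log^+\frac1{|\varphi_n-t|}\,d\rho_n\right).$$
The function $L_n$ is lower semicontinuous. By Jensen's inequality, the integrals of $\exp(L_n/2C_1)$ over $(-R,R)$ are bounded. So the open set $O=\{t\in(-R,R):L_n(t)>K\}$ has length $|O|\le Ce^{-K/2C_1}$.

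{\it Step 4: conclusion.} Fix $K\ge1$ so large that $|O|<1$ for all $n$. By (\ref{e7}), for large $n$ the inequality $\|x\|_n\le K$ implies $|x|\le\delta$. By (\ref{e8}) and Lemma \ref{tube}, $\im\Delta_n(t+i\eta)\le CK^M$ for $t\in(-R,R)\setminus O$ and $0<\eta\le1$. For these $t$ and $\eta$, therefore,
\begin{equation}\beta_n([t-\eta,t+\eta])\le CK^M\eta\ .\label{e9}\end{equation}
On $(-R,R)\setminus O$ the measure $\beta_n$ is thus absolutely continuous, with density at most $CK^M$. This density is $\pi^{-1}\im\Delta_n(t+i0)$, which tends to zero in measure. So the mass of this set tends to zero.

Each component of $O$ that meets $J=[1-R,R-1]$ has its endpoints in $(-R,R)\setminus O$. Applying (\ref{e9}) at an endpoint, with $\eta$ the length of the component, and summing, we obtain $\beta_n(O\cap J)\le CK^M|O|$. Hence
$$\limsup_n\beta_n(J)\le CK^Me^{-K/2C_1}\ ,$$
and it remains to let $K\to\infty$. \proofend

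\subsection{Proof of statement (2)}

{\it Typical points.} Near a point $a_0\in D$, write $e_a=\sum_{j\ge0}(\overline{a-a_0})^jk_j$ with $k_j\in H$. The vectors $k_j$ span a dense subspace. Choose $r>0$ so small that $U=\{|a-a_0|<r\}$ lies in $D$ and $\sum r^{2j}\|k_j\|^2<\infty$. Let $\mu$ be the sum of the spectral measures of the vectors $r^jk_j$. It has maximal spectral type; denote by $\nu$ its singular continuous part.

In the spectral representation of $T_\varphi$ over $\mu$ we have $\sum r^{2j}\|k_j(\lambda)\|^2=1$ almost everywhere. For such $\lambda$, the series $\sum(\overline{a-a_0})^jk_j(\lambda)$ is a nonzero antiholomorphic function of $a\in U$. Its squared norm $c_a(\lambda)$ is a density of $\mu_a$ with respect to $\mu$.

Fix a countable dense set $A\subset U$, and write $B_y=(\lambda-y,\lambda+y)$. For $\nu$-almost every $\lambda$ the following hold:
\begin{enumerate}
\item[(a)] $c_a(\lambda)>0$ for all $a\in U$ outside a discrete set;
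\item[(b)] $|\mu_a-c_a(\lambda)\nu|(B_y)=o(\nu(B_y))$ as $y\to0$, for every $a\in A$;
\item[(c)] $\nu(B_y)/y\to\infty$ as $y\to0$;
\item[(d)] $\{\varphi=\lambda\}$ is a null set, and $\kappa(\lambda)\ge1$.
\end{enumerate}
Properties (b) and (c) are the differentiation theorem for Radon measures \cite[Chapter 2]{Ma}. The first part of (d) fails only on a countable set. The set $\{\kappa=0\}$ lies in a finite union of closed intervals or rays, each with interior that is empty, a gap, or disjoint from the spectrum. It is $\nu$-null by Theorem \ref{t1}.

Let $\lambda$ satisfy (a)--(d), and suppose that $\kappa(\lambda)>g-1-\gamma$. We shall prove that
\begin{equation}\left|\int\frac{d\nu(t)}{(t-z)^2}\right|\Big/\int\frac{d\nu(t)}{|t-z|^2}\to1\quad\text{for}\quad z=\lambda+iy,\ y\downarrow0\ .\label{e10}\end{equation}
By Lemma \ref{count} in the Appendix, there are then only countably many such $\lambda$, which proves the statement. It is enough to find, in any sequence $z_n=\lambda+iy_n$ with $y_n\downarrow0$, a subsequence satisfying (\ref{e10}).

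{\it Choice of the base point.} Start with $a=a_0$. After passing to a subsequence, $x[z_n]-\xi_n\to p$ with $\xi_n\in\Lambda$. By (d) and dominated convergence, $\im p=-\pi x(1_{\{\varphi<\lambda\}})$. Lemma \ref{zeros} gives $\dim\ker T(p)\le1$. For any other $a$, the same subsequence converges after adjusting the $\xi_n$, and $T(p)$ changes only by a nonzero scalar factor.

Choose $a\in A$ with $c_a(\lambda)>0$ as follows. If $T(p)$ is invertible, require $\langle T(p)^{-1}e_a,e_a\rangle\ne0$. This is a real-analytic function of $a$, and by polarization it is not identically zero. Otherwise $\ker T(p)$ and $\ker T(p)^*$ are lines, and we require their generators to be nonzero at $a$.

In both cases, the operator
$${\mathcal G}(x):H\oplus\C\to H\oplus\C,\qquad(f,c)\mapsto(T(x)f+ce_a,\ f(a))$$
is injective at $x=p$. Being Fredholm of index zero, it is invertible for $x$ near $p$. For $x\in{\mathcal T}$, the second component of ${\mathcal G}(x)^{-1}(0,1)$ is $\Delta(x)$. So $\Delta$ extends holomorphically to a neighborhood of $p$.

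{\it Application of Lemma \ref{rescale}.} By (\ref{e3}), for almost every real $t$,
$$\im\Delta_n(t+i0)=\frac{\im m(\lambda+y_nt+i0)}{\im m(z_n)}\cdot\left|\frac{m(z_n)}{m(\lambda+y_nt+i0)}\right|^2.$$
By (b), the absolutely continuous part of $\mu_a$ has mass $o(\mu_a(B_{Ry_n}))$ in $B_{Ry_n}$. Moreover, $\mu_a(B_{Ry_n})\le(1+R^2)y_n\im m(z_n)$. So the first factor tends to zero in $L^1(-R,R)$ for every $R$.

The function $\zeta\mapsto-|m(z_n)|/m(\lambda+y_n\zeta)$ has positive imaginary part and modulus one at $i$. By Kolmogorov's inequality, the second factor is bounded in $L^{1/4}(-R,R)$. Thus $\im\Delta_n(t+i0)\to0$ in measure, and Lemma \ref{rescale} yields
$$\frac{y_n|m'(z_n)|}{\im m(z_n)}=|\Delta_n'(i)|\to1\ .$$
This is (\ref{e10}) with $\mu_a$ in place of $\nu$. Finally, $|t-z|^{-2}$ is a positive mixture of indicator functions of intervals centered at $\lambda$. So (b) and (c) give
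$$\int\frac{d|\mu_a-c_a(\lambda)\nu|(t)}{|t-z_n|^2}=o\left(\int\frac{d\nu(t)}{|t-z_n|^2}\right),$$
and (\ref{e10}) follows for $\nu$. \proofend

\section{Examples}\label{examples}

\begin{example}\rm
Let $\varphi$ be the indicator function of a nonempty proper union $\Gamma_+$ of boundary curves, and let ${\mathcal E}=\int_D|\nabla h|^2$. Then
$$\Phi(\lambda_1,\lambda_2)=\frac{\mathcal E}{4\pi}\left(\log\frac{\lambda_2}{1-\lambda_2}-\log\frac{\lambda_1}{1-\lambda_1}\right).$$
So, on every domain and for every weight, the eigenvalues in $(0,1)$ form a sequence $(\lambda_k)_{k\in\Z}$ with
$$\log\frac{\lambda_k}{1-\lambda_k}=\frac{4\pi k}{\mathcal E}+O(1)\ .$$
On the annulus $r<|z|<1$, with $\Gamma_+$ the outer circle and the angular measure on both circles, ${\mathcal E}=2\pi/\log(1/r)$ and $\lambda_k=(1+r^{2k})^{-1}$. Hence the error bound of Theorem \ref{t1} is sharp for $g=1$.
\end{example}

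\begin{example}\label{empty}\rm
For every domain and weight there is a continuous symbol with a gap free of eigenvalues. Fix a splitting $\Gamma=\Gamma_+\cup\Gamma_-$. By Theorem \ref{t1}, there is $\lambda_0\in(-1,1)$ such that $\psi=\sigma-\lambda_0$ gives an invertible operator. Take two arcs of length $\varepsilon$, one in each of $\Gamma_\pm$. Let $\varphi$ have the sign of $\psi$ and coincide with $\psi$ off these arcs. On each arc, let $|\varphi|$ decrease linearly to the value $\varepsilon$ at the midpoint.

Then $(-\varepsilon,\varepsilon)$ is a gap of $\varphi$. As $\varepsilon\to0$, the flux of $\log|\varphi-\lambda|$ tends to that of $\log|\psi|$, uniformly in $|\lambda|<\varepsilon$. By the proof of Lemma \ref{steps}(1), the invertibility of $T_{\sigma e^u}$ depends only on $\fl(u)$. Taking $u$ locally constant, we see that it is an open condition on $\fl(u)$. So the gap contains no eigenvalues for small $\varepsilon$.
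\end{example}

\begin{example}\label{embedded}\rm
Let $g\ge2$, with $\varrho$ locally constant as before. There is a nonzero real combination $v$ of $\partial_nh_1,\dots,\partial_nh_g$ with $\int_{\Gamma_0}v\,ds=0$. The form $v\,ds$ extends to a holomorphic differential on $X$. So it annihilates $H$, does not vanish identically on $\Gamma_0$, and changes sign there. For the real-analytic symbol $\varphi=v/\varrho$ we get $T_\varphi1=0$. Thus $0$ is an eigenvalue in the interior of a band.
\end{example}

\section{Appendix: A lemma on singular measures}

\begin{lemma}\label{count}
Let $\nu$ be a finite positive measure on $\R$. The set of points $\lambda$ at which $\nu((\lambda-y,\lambda+y))/y\to\infty$ as $y\to0$, and at which (\ref{e10}) holds, is at most countable.
\end{lemma}

{\bf Proof.} Fix such a point, and keep the notation $z=\lambda+iy$ and $B_y=(\lambda-y,\lambda+y)$. Put $w=y^2/|t-z|^2$ and $I(y)=\int w\,d\nu$. Let $\vartheta(y)$ and $s(y)$ be the mean and the variance of $w$ for the probability measure $w\,d\nu/I$.

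By (\ref{e10}), the mean of the unimodular function $(t-\overline z)/(t-z)$ has modulus tending to $1$. The real part of this function is $1-2w$, so $s(y)\to0$. From $y\,\partial_yw=2w(1-w)$ we get
$$\frac{d\log I}{d\log y}=2(1-\vartheta),\qquad\frac{d\vartheta}{d\log y}=2\vartheta(1-\vartheta)-4s\ .$$
Given $\varepsilon>0$, for small $y$ the last derivative has a positive lower bound wherever $\varepsilon\le\vartheta\le1-\varepsilon$. Hence $\vartheta$ tends to $0$ or to $1$ as $y\to0$.

In the first case $\nu(B_y)\le2I(y)=O(y^{3/2})$, contrary to the hypothesis. So $\vartheta\to1$. Since $w\le1/2$ outside $B_y$, the integral of $w$ over $\R\setminus B_y$ is $o(I(y))$, and therefore $o(\nu(B_y))$. As $w\ge1/10$ on $B_{3y}$, there is an integer $k\ge1$ such that
\begin{equation}\nu(B_{3y}\setminus B_y)<\nu(B_y)\quad\text{for}\quad0<y<1/k\ .\label{e11}\end{equation}

Suppose that two points satisfy (\ref{e11}) with the same $k$ and lie at distance $2y<2/k$. Their open intervals of radius $y$ are disjoint, and each lies in the triple of the other. By (\ref{e11}), each has smaller mass than the other, which is impossible. So the points with a given $k$ form a discrete set. \proofend

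\end{document}
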